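\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divi}{div}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\AK}{\mathbf{A}_K}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\etBr}{\textup{\'et},\Br}
\newcommand{\hor}{\mathrm{hor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Brauer--Manin obstructions on Raynaud surfaces]{Brauer--Manin and \'Etale Brauer--Manin Obstructions on Raynaud Surfaces}
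\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{14G12, 14F22, 14G17, 14F17, 14J20}
\keywords{Weak approximation, Brauer--Manin set, Raynaud surfaces, Kodaira vanishing}

\begin{abstract}
We prove that the rational points of every Raynaud surface over a global function field are dense in its \'etale Brauer--Manin set, and likewise for Mukai's counterexamples to Kodaira vanishing in higher dimension. The Brauer--Manin obstruction alone suffices outside finitely many fibres. Over every global function field we construct Raynaud surfaces on which it does not suffice everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$. The rational points of a smooth projective $K$-variety $X$ are constrained by the inclusions
\[
\overline{X(K)}\subseteq X(\AK)^{\etBr}\subseteq X(\AK)^{\Br(X)}\subseteq X(\AK)^{\Br(X)[p]},
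\]
where the bar denotes closure in the adelic topology. Bernasconi and Valloni \cite{BV26} showed that a failure of Kodaira vanishing can make the last set very small. They consider a surface $X$ with an ample line bundle $\mathcal A$ violating Kodaira vanishing, such that $(X,\mathcal A)$ descends to $K^p$ and $\mathcal A^{\otimes p}$ is globally generated and separates points. They construct a purely inseparable cover $\phi\colon Y\to X$ of degree $p$, and prove that a point of $X(\AK)^{\Br(X)[p]}$ is rational unless it lifts to $Y$. They check the hypotheses for an infinite family of Raynaud surfaces of index $2$.

Two questions remain: which hypotheses are needed, and what happens to the points that lift to $Y$? We first observe that descent is unnecessary, and that the condition on the linear system matters at only one local point. Here $Y$ is defined directly from a cohomology class, and Remark \ref{rem:compare} compares it with the cover of \cite{BV26}.

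\begin{theorem}[See Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $X$ be a smooth projective $K$-variety, let $\mathcal A$ be ample, and let $Y\to X$ be the cover defined by a nonzero class in $H^1(X,\mathcal A^{-1})$ killed by Frobenius. Let $(x_v)\in X(\AK)^{\Br(X)[p]}$. Suppose that some component $x_w$ does not lift to $Y$, is not a base point of $|\mathcal A^{\otimes p}|$, and is the only geometric point in its fibre for the map given by this linear system. Then $(x_v)\in X(K)$.
\end{theorem}

Our main result treats all Raynaud surfaces and all their adelic points. Such a surface is a fibration $f\colon X\to C$ in cuspidal curves $z^d=y^p-\xi$. The index $d\ge 2$ is prime to $p$, and $\xi$ is a rational function on $C$ whose differential identifies $\omega_C$ with a power $\mathcal N^{\otimes pd}$. Write $C(K)_{\hor}$ for the set of $K$-points that lift to the curve with function field $K(C)(\xi^{1/p})$.

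\begin{theorem}[See Theorem \ref{thm:main}]\label{intro:main}
Let $f\colon X\to C$ be any Raynaud surface over $K$.
\begin{enumerate}
\item The \'etale Brauer--Manin obstruction is the only obstruction to weak approximation on $X$. More precisely,
\[
\overline{X(K)}=X(\AK)^{\etBr}=X(K)\cup f^{-1}\bigl(\overline{C(K)_{\hor}}\bigr).
\]
\item The set $X(\AK)^{\Br(X)}\setminus\overline{X(K)}$ lies over finitely many points of $C(K)$.
\item Suppose that $|\mathcal N^{\otimes p(d-1)}|$ is nonempty, and that either it has no base point of multiplicity at least $p$, or $C$ is isotrivial. Then
\[
\overline{X(K)}=X(\AK)^{\Br(X)}.
\]
\end{enumerate}
\end{theorem}

The linear system in (3) is always nonempty when $d\geq3$. For the surfaces of \cite{BV26} it is base point free, so we obtain their whole Brauer--Manin set, with no exceptional locus. We prove the theorem more generally for Mukai's varieties \cite{Muk13}, which exist in every dimension at least two.

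One might hope that the equality in (3) always holds, or at least that the conclusion of Theorem \ref{intro:criterion} follows from the failure of Kodaira vanishing alone. Both statements are false.

\begin{theorem}[See Theorem \ref{thm:counter}]\label{intro:counter}
For every $K$ and every $d\ge2$ prime to $p$, there are a Raynaud surface $f\colon X\to C$ of index $d$ and a point $c\in C(K)$ with the following properties. The pair $(X,\mathcal A)$ descends to $K^p$. Every adelic point of the fibre $X_c$ is orthogonal to $\Br(X)$, and none of them lifts to $Y$. Uncountably many of them lie outside $\overline{X(K)}$.
\end{theorem}

We briefly discuss earlier work. Over global function fields, Brauer--Manin sets of subvarieties of abelian varieties were studied by Poonen and Voloch \cite{PV10} and by Creutz \cite{Cre25}. Creutz and Voloch determined the Brauer--Manin set of a non-isotrivial curve of genus at least two in \cite{CV23}, and reduced the constant case to a question on locally constant adelic points in \cite{CV22}. We use both results for the base curve. The passage from differential forms to Brauer--Manin conditions is due to Valloni \cite{Val24}, and Theorem \ref{intro:criterion} is a short variation on the arguments of \cite{Val24,BV26}. Lazda and Skorobogatov \cite{LS26} study which places can contribute to the obstruction in characteristic $p$. Valloni \cite{Val26} recently found a supersingular K3 surface in characteristic two whose rational points are not dense in the Brauer--Manin set. There the extra adelic points come from mixing two inseparable covers, whereas ours come from rational equivalences between the points of one fibre. Over number fields, the use of \'etale covers to refine the obstruction goes back to Skorobogatov \cite{Sko99}.

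\subsection*{Plan of the article and proofs}
In Section \ref{sec:general} we divide points into \emph{horizontal} ones, which lift to $Y$, and \emph{transversal} ones, and we prove Theorem \ref{intro:criterion}. Section \ref{sec:curves} contains the results on the base curve, and Section \ref{sec:raynaud} deduces Theorem \ref{intro:main} from them.

Over a horizontal point of $C$ the fibre of $f$ is a rational curve, so the approximation problem reduces to one on $C$. When $C$ is isotrivial this requires a pigeonhole argument, given in Proposition \ref{prop:sieve}. Over a transversal point $c$, we use one differential form $g\,\dd\xi/z$, where $g$ is a section of $\mathcal N^{\otimes p(d-1)}$ that does not vanish at $c$. This form determines the coordinate $z$ of a point of the fibre, and hence the point itself. Such a section need not exist on $C$, but Proposition \ref{prop:cover} provides one on an abelian \'etale cover of exponent $2$ or $3$. Finally, Section \ref{sec:counter} proves Theorem \ref{intro:counter} using an explicit Tango curve.

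\section{Failure of Kodaira vanishing and horizontal points}\label{sec:general}

In this section we attach an inseparable cover to a failure of Kodaira vanishing, and relate it to the Brauer--Manin set.

\subsection{Conventions and notations}
\begin{enumerate}
\item Throughout, $K$ is a global function field of characteristic $p$. Unless we say otherwise, a variety is smooth, projective and geometrically connected. We have $X(\AK)=\prod_vX(K_v)$ with the product topology.
\item For a divisor $D$ we regard $\Oo_X(D)$ as a sheaf of rational functions. We often use the same letter for a divisor and its pullback.
\item The sheaf $\Omega^1_X$ is that of \emph{absolute} differentials. It is an extension of $\Omega^1_{X/K}$ by $\Omega^1_K\otimes_K\Oo_X$. The space $\Omega^1_K$ has dimension one, $\Omega^1_{K_v}=\Omega^1_K\otimes_KK_v$, and $K\cap K_v^p=K^p$. An element $a$ of a field $L$ of characteristic $p$ satisfies $\dd a=0$ if and only if $a\in L^p$.
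\item We write $B^1_X$ for the sheaf of locally exact forms. It consists of the closed forms killed by the Cartier operator. Hence a regular form that is exact at the generic point is a section of $B^1_X$, and is exact on every affine open set.
\item An adelic point belongs to $X(\AK)^{\etBr}$ if, for every torsor over $X$ under a finite \'etale $K$-group, it lifts to the Brauer--Manin set of some twist of the torsor. Since $X$ is proper, only finitely many twists have adelic points \cite[Theorem 8.4.6]{Poo17}. Thus this set is closed and contains $\overline{X(K)}$.
\end{enumerate}

We shall use the following reciprocity law.

\begin{theorem}[{\cite[Theorem 1.1]{Val24}}]\label{thm:valloni}
Let $(x_v)\in X(\AK)^{\Br(X)[p]}$ and let $\omega\in H^0(X,\Omega^1_X)$. There is $\eta\in\Omega^1_K$ such that $x_v^*\omega=\eta$ in $\Omega^1_{K_v}$ for every $v$.
\end{theorem}

\subsection{Tango structures and the inseparable cover}
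We follow the description of Tango \cite{Tan72} and Mukai \cite{Muk13}.

\begin{definition}
A \emph{pre-Tango structure} on $X$ is a pair $(D,\xi)$, with $D$ an ample divisor and $\xi\in K(X)\setminus K(X)^p$, such that $u^{-p}\dd\xi$ is regular for every local equation $u$ of $D$. It is a \emph{Tango structure} if the images of these forms in $\Omega^1_{X/K}$ vanish nowhere.
\end{definition}

Thus $\dd\xi$ is a nonzero section of $B^1_X(-D)$, and multiplication by $\dd\xi$ embeds $\Oo_X(pD)$ in $\Omega^1_X$. Since $H^0(X,\Oo_X(-pD))=0$, the sequence
\[
0\to\Oo_X(-D)\to F_{X*}\Oo_X(-pD)\to B^1_X(-D)\to0
\]
identifies the sections of $B^1_X(-D)$ with the classes in $H^1(X,\Oo_X(-D))$ killed by the absolute Frobenius $F_X$. If $\dim X\geq2$ and $H^1(X,\mathcal A^{-1})\ne0$ for an ample $\mathcal A$, then $H^1(X,\mathcal A^{-p^m})=0$ for large $m$. So some $\mathcal A^{\otimes p^m}$ comes from a pre-Tango structure.

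Let $U$ be an affine open set on which $D$ has an equation $u$. Then $u^{-p}\dd\xi$ is exact on $U$, so we can write
\begin{equation}\label{eq:chart}
\xi=b^p+u^p\xi_U,\qquad b\in K(X),\quad \xi_U\in\Oo_X(U).
\end{equation}
We call these data a \emph{chart}. Every finite set of points lies in a chart. On the intersection of two charts we have $\xi_U=a^p\xi_{U'}+\beta^p$, where $a$ is a unit and $\beta$ is regular by normality. The schemes $\{y_U^p=\xi_U\}\subset U\times\mathbb A^1$ therefore glue, by $y_U=ay_{U'}+\beta$, to a finite purely inseparable cover
\[
\phi\colon Y\to X
\]
of degree $p$. It may be singular, but it is smooth for a Tango structure.

\begin{definition}
Let $L/K$ be a field extension and let $x\in X(L)$ lie in a chart $U$. We call $x$ \emph{horizontal} if it satisfies the following equivalent conditions: $x$ lifts to $Y(L)$; $\xi_U(x)\in L^p$; $x^*\dd\xi_U=0$. Otherwise $x$ is \emph{transversal}. The set of horizontal points is denoted by $X(L)_{\hor}$.
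\end{definition}

The set $X(K_v)_{\hor}$ is closed in $X(K_v)$, because $K_v^p$ is closed in $K_v$.

\begin{remark}\label{rem:compare}
When the data descend to $K^p$, the quotient by a foliation used in \cite{BV26} is the normal cover of $X$ with function field $K(X)(\xi^{1/p})$. It is therefore the normalisation of $Y$. It equals $Y$ whenever $\Oo_X(pD)$ is saturated in $\Omega^1_{X/K}$, in particular for Raynaud surfaces.
\end{remark}

\subsection{A criterion without descent}

\begin{theorem}\label{thm:criterion}
Let $(D,\xi)$ be a pre-Tango structure on $X$, and let $\psi\colon X^\circ\to\mathbb P^m$ be the morphism defined by $|pD|$ on the complement of its base locus. Let $(x_v)\in X(\AK)^{\Br(X)[p]}$. Suppose that, for one place $w$, the point $x_w$ is transversal, lies in $X^\circ$, and is the only geometric point in its fibre for $\psi$. Then $(x_v)\in X(K)$.
\end{theorem}

\begin{proof}
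Let $s_0,\dots,s_m$ be a basis of $H^0(X,\Oo_X(pD))$. Apply Theorem \ref{thm:valloni} to the forms $s_i\,\dd\xi$. We obtain $\eta_i\in\Omega^1_K$ such that, for every $v$ and every chart containing $x_v$,
\[
\eta_i=(s_iu^p)(x_v)\cdot x_v^*\dd\xi_U.
\]
Taking $v=w$ shows that the $\eta_i$ are not all zero. Hence every $x_v$ lies in $X^\circ$ and maps to the same $K$-point $[\eta_0:\dots:\eta_m]$. The reduced fibre over this point has one geometric point, so it is the spectrum of a purely inseparable extension of $K$. This extension embeds in $K_w$, and therefore equals $K$.
\end{proof}

\section{Tango curves}\label{sec:curves}

In this section $C$ is a curve over $K$ with a Tango structure $(D,\xi)$. Thus $\omega_C\cong\Oo_C(pD)$, and the genus $g_C$ is at least two.

If $C$ is isotrivial, we fix a finite Galois extension $L/K$ with constant field $\F_q$ and an isomorphism $C_L\cong C_0\times_{\F_q}L$, where $C_0(\F_q)\neq\emptyset$. Let $\Gamma/\F_q$ be the curve with function field $L$, so that $C(L)=\Mor_{\F_q}(\Gamma,C_0)$. We recall two classical finiteness results, for which see \cite{Sam66}. The set $C(K)$ is finite when $C$ is not isotrivial. By the theorem of de Franchis and Severi, there are only finitely many nonconstant separable morphisms from a given curve to a given curve of genus at least two.

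\subsection{Transversal points and base points}

\begin{lemma}\label{lem:splitting}
The subsheaf $\Oo_C(pD)\subset\Omega^1_C$ is the image of the unique splitting of $\Omega^1_C\to\Omega^1_{C/K}$. If $C$ is isotrivial, a $K$-point that defines a constant or inseparable map $\Gamma\to C_0$ is horizontal. In all cases $C$ has only finitely many transversal $K$-points.
\end{lemma}

\begin{proof}
The subsheaf maps isomorphically onto $\Omega^1_{C/K}$, and the splitting is unique because $\Hom(\omega_C,\Oo_C)=0$. In the isotrivial case, uniqueness shows that over $L$ this subsheaf is the pullback of $\Omega^1_{C_0}$. This gives the second assertion, since $\Omega^1_K\to\Omega^1_L$ is injective. The third follows from the finiteness results above.
\end{proof}

\begin{lemma}\label{lem:base}
Let $\mathcal M=\Oo_C(pE)$ have a nonzero section, and let $c\in C(K)$ be transversal.
\begin{enumerate}
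\item The multiplicity of $c$ in the base locus of $|\mathcal M|$ is divisible by $p$.
\item If $C$ is isotrivial and $\mathcal M^{\otimes d}$ is a power of $\omega_C$ for some $d$ prime to $p$, then $c$ is not a base point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a chart $U$ containing $c$, and put $\tau=\xi_U(c)\in K\setminus K^p$. On every chart $U'$, the forms $\dd\xi_{U'}$ and $\dd\tau$ are a basis of $\Omega^1_C$. So the derivation $\partial$ of $K(C)$ with $\partial\xi=0$ and $\partial\tau=1$ is regular everywhere. It preserves $\Oo_C(pE)$, which is locally generated by a $p$-th power. The function $\xi_U-\tau$ is a uniformiser at $c$, and $\partial(\xi_U-\tau)=-1$. Hence, if a section $s$ vanishes at $c$ to an order $\mu$ prime to $p$, then $\partial s$ vanishes to order $\mu-1$. The least vanishing order is therefore divisible by $p$.

(2) The $d$-th roots of a power of $\omega_{C_0}$ form a finite \'etale subscheme of the Picard scheme of $C_0$. So, over $\overline K$, the bundle $\mathcal M$ and its finite base locus are defined over $\overline{\F}_q$. A $K$-rational base point is thus a constant map $\Gamma\to C_0$, which is horizontal by Lemma \ref{lem:splitting}.
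\end{proof}

\subsection{Removing base points by an \'etale cover}
Put $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. The second case of the next proof is the classical argument showing that the gradients of odd theta functions span the cotangent space; compare \cite{GSM04}.

\begin{proposition}\label{prop:cover}
Over $\overline K$, embed $C$ in its Jacobian $J$, and let $\pi\colon\widetilde C\to C$ be the pullback of $[\ell]\colon J\to J$. Let $\mathcal M$ be a line bundle with $\mathcal M^{\otimes d}\cong\omega_C^{\otimes(d-1)}$, where $d\geq2$ is prime to $p$. Then $\pi^*\mathcal M$ is globally generated.
\end{proposition}

\begin{proof}
Every $\mathcal P\in J[\ell]$ becomes trivial on $\widetilde C$. Given a point $c$, it is therefore enough to find such a $\mathcal P$ and a section of $\mathcal M\otimes\mathcal P$ that does not vanish at $c$.

Given a line bundle $\mathcal M_0$ of degree $g_C-1$, consider the theta divisors
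\[
\Theta_{\mathcal P}=\{\mathcal Q\in J: H^0(C,\mathcal M_0\otimes\mathcal P\otimes\mathcal Q)\neq0\},\qquad\mathcal P\in J[\ell].
\]
The bundles $\Oo_J(\Theta_{\mathcal P}-\Theta_0)$ are exactly the $\ell$-torsion line bundles on $J$, and their direct sum is $[\ell]_*\Oo_J$. By the projection formula, $H^0(J,[\ell]^*\Oo_J(\Theta_0))$ has a basis of sections $s_{\mathcal P}$ with divisors $[\ell]^*\Theta_{\mathcal P}$. The divisor $[\ell]^*\Theta_0$ is algebraically equivalent to $\ell^2\Theta_0$, so it is very ample by Lefschetz's theorem \cite[\S17]{Mum70}. In particular $s_{\mathcal P_0}(0)\neq0$ for some $\mathcal P_0$.

Suppose that $d\geq3$. Then $\deg\mathcal M\geq g_C$, and we can take $\mathcal M_0=\mathcal M(-c-E)$ with $E$ effective. Both cohomology groups of $\mathcal M_0\otimes\mathcal P_0$ vanish. Hence $H^1(C,\mathcal M\otimes\mathcal P_0(-c))=0$, and $\mathcal M\otimes\mathcal P_0$ is generated at $c$.

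Suppose that $d=2$, so that $p$ is odd and $\ell=2$. Take $\mathcal M_0=\mathcal M$. Each $\Theta_{\mathcal P}$ is symmetric by Serre duality, so each function $s_{\mathcal P}/s_{\mathcal P_0}$ is even or odd. By very ampleness, one of them has nonzero derivative at the origin in the tangent direction of the curve $C-c\subset J$. This function cannot be even, so it is odd and vanishes at the origin. Since $[2]$ acts on tangent vectors by a nonzero scalar, the corresponding $\Theta_{\mathcal P}$ contains the origin but does not contain $C-c$. The first fact says that $\mathcal M\otimes\mathcal P$ has a nonzero section. If this section vanished at $c$, then $\mathcal M\otimes\mathcal P(x-c)$ would have a nonzero section for every $x\in C$, contradicting the second fact.
\end{proof}

\subsection{The Brauer--Manin set of a Tango curve}
We need the following results of Creutz and Voloch. In the isotrivial case, we embed $C_0$ over $\F_q$ in its Jacobian $J_0$, and write $\F_w\subset L_w$ for the constant field at a place $w$ of $L$.

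\begin{theorem}\label{thm:CV}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.1]{CV23} If $C$ is not isotrivial, then $C(\AK)^{\Br(C)}=C(K)$.
\item \cite[Theorem 1.1]{CV22} A point of the Brauer--Manin set of $C_0\times_{\F_q}L$ is either $L$-rational, or belongs both to $\prod_wC_0(\F_w)$ and to the closure of the image of $J_0(L)$ in $\prod_wJ_0(\F_w)$.
\end{enumerate}
\end{theorem}

We now analyse the second alternative in (2). Put $\Lambda=\Mor_{\F_q}(\Gamma,J_0)$ and $\Gamma_m=\Gamma(\F_{q^m})$. Let $F$ denote the $q$-Frobenius of $C_0$ and of $J_0$.

\begin{proposition}\label{prop:sieve}
Let $\chi\colon\Gamma(\overline{\F}_q)\to C_0(\overline{\F}_q)$ be a nonconstant map of sets. Suppose that, for every $m$, some $\gamma_m\in\Lambda$ agrees with $\chi$ on $\Gamma_m$. Then, for every $m$, some $\F_q$-morphism $\varphi_m\colon\Gamma\to C_0$ agrees with $\chi$ on $\Gamma_m$.
\end{proposition}

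\begin{proof}
It suffices to treat large factorials $m$, and all asymptotic statements refer to such $m$. Recall that $|\Gamma_m|\sim q^m$.

\emph{Step 1: the size of fibres.} If $\gamma\in\Lambda$ takes at least $r$ values on $\Gamma_m$, then each value is taken at most
\begin{equation}\label{eq:weil}
|\Gamma_m|/r+2g_\Gamma q^{m/2}
\end{equation}
times on $\Gamma_m$. Indeed, $\gamma$ induces a homomorphism from $\Pic^0(\Gamma_{\F_{q^m}})$ onto a finite group $G$, and $\gamma(\Gamma_m)$ lies in one coset of $G$. So $|G|\geq r$. A nontrivial character of $G$ gives an unramified character that is nontrivial in degree zero, and Weil's bound shows that its sum over $\Gamma_m$ has absolute value at most $2g_\Gamma q^{m/2}$. Orthogonality of characters gives \eqref{eq:weil}.

Since $\chi$ agrees with a morphism on each finite set, it induces a homomorphism $\Pic^0(\Gamma_{\overline{\F}_q})\to J_0(\overline{\F}_q)$. This homomorphism is nonzero and its source is divisible, so its image is infinite. Every class is a difference of effective divisors of degree $g_\Gamma$, so $\chi$ has infinite image as well. By \eqref{eq:weil}, each fibre of $\chi$ meets $\Gamma_m$ in $o(q^m)$ points.

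\emph{Step 2: a difference map.} Define
\[
\theta\colon C_0^3\to J_0^2,\qquad(a_1,a_2,a_3)\mapsto(a_1-a_2,\,a_1-a_3),
\]
and let $W$ be its image. Over any algebraically closed field, a triple of distinct points is the only point in its fibre. To see this, let $(a_1',a_2',a_3')$ have the same image. If $a_1'=a_1$, the triples agree. Otherwise $a_1'+a_2$ is linearly equivalent to the different divisor $a_1+a_2'$, so it moves in a pencil. So does $a_1'+a_3$. A curve of genus at least two has at most one pencil of degree two. Hence $a_2=a_3$, a contradiction.

\emph{Step 3: a morphism to $W$.} Choose a symmetric ample line bundle $H$ on $J_0$ such that $W$ is cut out by sections of $H\boxtimes H$. The group $\Lambda$ is finitely generated, and $\|\gamma\|^2=\deg\gamma^*H$ defines a Euclidean norm on $\Lambda_{\mathbb R}$ with $\|F\gamma\|=q^{1/2}\|\gamma\|$. Thus $F^m-1$ is invertible on $\Lambda_{\mathbb R}$ and has operator norm at most $2q^{m/2}$.

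Cover the compact torus $\Lambda_{\mathbb R}/\Lambda$ by $h$ sets of diameter at most $1/4$. The number $h$ does not depend on $m$. Three of the points
\[
(F^m-1)^{-1}F^i\gamma_m,\qquad0\leq i\leq2h,
\]
lie in the same set. Call their indices $i<j<k$. There are then $\lambda_1,\lambda_2\in\Lambda$ such that
\[
\delta_1=(F^i-F^j)\gamma_m-(F^m-1)\lambda_1,\qquad
\delta_2=(F^i-F^k)\gamma_m-(F^m-1)\lambda_2
\]
both have norm at most $q^{m/2}/2$. Put $\delta=(\delta_1,\delta_2)\colon\Gamma\to J_0^2$. Elements of $(F^m-1)\Lambda$ vanish on $\Gamma_m$, so
\begin{equation}\label{eq:delta}
\delta(P)=\theta\bigl(F^i\chi(P),F^j\chi(P),F^k\chi(P)\bigr)\in W\qquad(P\in\Gamma_m).
\end{equation}
For large $m$ we have $\deg\delta^*(H\boxtimes H)\leq q^m/2<|\Gamma_m|$. The equations of $W$ therefore pull back to zero, and $\delta(\Gamma)\subset W$.

\emph{Step 4: lifting to $C_0$.} Call $P\in\Gamma_m$ \emph{good} if $\chi(P)\notin C_0(\F_{q^{(2h)!}})$. By Step 1, all but $o(q^m)$ points are good. For good $P$ the three points in \eqref{eq:delta} are distinct. By Step 2, $\delta(P)$ then avoids the closed set $\theta(\Delta)$, where $\Delta\subset C_0^3$ is the union of the diagonals.

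Thus $\delta$, viewed as an $L$-point of $W$, lies outside $\theta(\Delta)$. It has a unique geometric preimage, which is defined over a purely inseparable extension of $L$. For some $e\geq0$ we obtain a morphism $\rho=(\rho_1,\rho_2,\rho_3)\colon\Gamma\to C_0^3$ with $\theta\circ\rho=F^e\delta$. Step 2 and \eqref{eq:delta} give $\rho_1(P)=F^{e+i}\chi(P)$ for good $P$.

Choose $s\geq0$ such that $m$ divides $s+e+i$, and put $\varphi_m=F^s\rho_1$. Then $\varphi_m-\gamma_m\in\Lambda$ vanishes at every good point. For large $m$, the bound \eqref{eq:weil} with $r=2$ forces it to vanish on all of $\Gamma_m$.
\end{proof}

\begin{proposition}\label{prop:curve}
Every $x\in C(\AK)^{\Br(C)}$ is either a transversal $K$-point or belongs to $\overline{C(K)_{\hor}}$.
\end{proposition}

\begin{proof}
We may assume that $x\notin C(K)$. Then $C$ is isotrivial by Theorem \ref{thm:CV}(1). By corestriction, $x$ lies in the Brauer--Manin set of $C_L$. It is fixed by $\Gal(L/K)$, so it does not belong to $C(L)$. By Theorem \ref{thm:CV}(2), its components $x_w\in C_0(\F_w)$ define a Galois-equivariant map $\chi\colon\Gamma(\overline{\F}_q)\to C_0(\overline{\F}_q)$ that agrees with an element of $\Lambda$ on each $\Gamma_m$. This map is nonconstant, since otherwise $x\in C_0(\F_q)$. Let $\varphi_m$ be given by Proposition \ref{prop:sieve}.

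Apply the theorem of de Franchis and Severi to the finitely many Frobenius twists of $\Gamma$. It shows that every nonconstant $\F_q$-morphism $\Gamma\to C_0$ has the form $F^a\varphi$, with $\varphi$ in a fixed finite set. Along a subsequence of the factorials we can thus write $\varphi_m=F^{a_m}\varphi$ with $\varphi$ fixed. Adding a multiple of $m$ to $a_m$ does not change the values on $\Gamma_m$, so we may assume $a_m\geq m$. At a place $w$ of degree dividing $m$, the point $F^{a_m}\varphi$ is congruent to $x_w$ modulo the $q^{a_m}$-th power of the maximal ideal. Hence $F^{a_m}\varphi\to x$.

It remains to descend these points to $K$. Isomorphisms between constant curves of genus at least two are constant, so $F$ commutes with the action of $\Gal(L/K)$ on $C(L)$. For $\sigma\in\Gal(L/K)$ we get $F^{a_m}\sigma(\varphi)\to\sigma(x)=x$. Since $F$ is injective on each $C_0(\F_w)$, the points $\sigma(\varphi)$ and $\varphi$ have the same reduction at every place. They are therefore equal. So all the $F^{a_m}\varphi$ lie in $C(K)$, and they are horizontal by Lemma \ref{lem:splitting}.
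\end{proof}

\section{Raynaud surfaces and Mukai varieties}\label{sec:raynaud}

We recall the construction of \cite{Ray78,Muk13}, with the local formulas that we need over $K$. We then study horizontal and transversal points in turn.

\subsection{The construction}\label{sub:construction}
Let $V$ be a variety with a Tango structure $(D,\xi)$, and suppose that $D=dN$ with $d\geq2$ prime to $p$. We now use charts on which $N$ has an equation $u$, so that \eqref{eq:chart} reads $\xi=b^p+u^{pd}\xi_U$.

Let $y$ be an indeterminate. Let $P\to V$ be the $\mathbb P^1$-bundle with affine coordinate $y_U=(y-b)/u^d$ over $U$. Let $f\colon X\to V$ be the normalisation of $P$ in the extension $z^d=y^p-\xi$. With $z_U=z/u^p$ we have
\begin{equation}\label{eq:local}
z_U^d=y_U^p-\xi_U,\qquad d\cdot z_U^{d-1}\,\dd z_U=-\dd\xi_U.
\end{equation}
Let $T\subset X$ be the reduced preimage of the section at infinity. The first equation in \eqref{eq:local} defines a smooth scheme, which is therefore $f^{-1}(U)\setminus T$. Near infinity, after extracting a $d$-th root of the unit $1-\xi_U/y_U^p$, the cover becomes $t^d=1/y_U$. It follows that $X$ is smooth, that $T$ is a section of $f$ along which $f$ is smooth, and that $z_U$ has a pole of order $p$ along $T$. The equations $z_U=0$ define a divisor $\Sigma$ disjoint from $T$, and
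\begin{equation}\label{eq:divz}
\divi(z)=pN+\Sigma-pT.
\end{equation}

\begin{lemma}\label{lem:step}
Put $D'=N+(d-1)T$. Then $(D',z)$ is a Tango structure on $X$, and
\begin{equation}\label{eq:pD}
pD'=pD+(d-1)\bigl(\Sigma-\divi(z)\bigr).
\end{equation}
A point of $X$ is horizontal if and only if its image in $V$ is horizontal. All points of $\Sigma$ are horizontal.
\end{lemma}

\begin{proof}
Formula \eqref{eq:pD} follows from \eqref{eq:divz}. Since $N$ is ample on $V$ and $T\cap\Sigma=\emptyset$, the two expressions for $pD'$ show that $D'$ is semiample and positive on every curve. So it is ample.

We have $\dd z=u^p\dd z_U$. If $\xi_U,t_2,\dots,t_r$ are \'etale coordinates on an open subset of $U$, then $y_U,z_U,t_2,\dots,t_r$ are \'etale coordinates above it, away from $T$. Near $T$, with local equation $t$, formula \eqref{eq:local} shows that $\dd z_U$ is a unit multiple of $t^{p(d-1)}\dd\xi_U$. As $f$ is smooth there, $(D',z)$ is a Tango structure.

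Outside $\Sigma$, the local forms defining the two structures differ by units, so the two notions of horizontality agree. At a point of $\Sigma$ we have $z_U=0$ and $\xi_U=y_U^p$, so both the point and its image are horizontal.
\end{proof}

We now iterate the construction. Call $(d_1,\dots,d_n)$ \emph{admissible} if the $d_i\geq2$ are prime to $p$ and $d_{i+1}\cdots d_n$ divides $d_i-1$ for each $i<n$. Start from a curve $X_0=C$ with a Tango structure $(D_0,z_0)$ such that the divisor $D_0$ is divisible by $d_1\cdots d_n$. Applying the construction with index $d_i$ to $(X_{i-1},D_{i-1},z_{i-1})$ gives $(X_i,D_i,z_i)$, together with divisors $T_i$ and $\Sigma_i$. The divisor $D_i=D_{i-1}/d_i+(d_i-1)T_i$ is divisible by $d_{i+1}\cdots d_n$, so the process can continue.

\begin{definition}
We call $f\colon X=X_n\to C$ a \emph{Mukai variety} of type $(d_1,\dots,d_n)$. For $n=1$ it is a \emph{Raynaud surface} of index $d_1$. We put
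\[
\mathcal A=\Oo_X(D_n),\qquad\mathcal M_i=\Oo_C\bigl(p(d_i-1)D_0/d_i\bigr).
\]
\end{definition}

The bundle $\mathcal A$ is ample and $H^1(X,\mathcal A^{-1})\neq0$. We have $\mathcal M_i^{\otimes d_i}\cong\omega_C^{\otimes(d_i-1)}$. For a Raynaud surface of index $d$, with $\mathcal N=\Oo_C(D_0/d)$, we get $\mathcal M_1=\mathcal N^{\otimes p(d-1)}$. The surfaces and polarisations considered in \cite[Section 3]{BV26} are those for which $d$ divides $p+1$.

\subsection{Horizontal and transversal points}
Let $f\colon X\to C$ be a Mukai variety.

\begin{proposition}\label{prop:horizontal}
If $x\in X(\AK)$ and $f(x)\in\overline{C(K)_{\hor}}$, then $x\in\overline{X(K)_{\hor}}$.
\end{proposition}

\begin{proof}
By induction it suffices to prove the same statement for one step $f\colon X\to V$ of the construction. Each $f(x_v)$ is horizontal, and hence so is each $x_v$.

Fix a finite set $S$ of places and a chart $U$ containing $f(x_v)$ for all $v\in S$. Since $f$ is smooth along $T$, we may move these $x_v$ slightly in their fibres and assume that they avoid $T$. Write $\xi_U(f(x_v))=\eta_v^p$ and $z_U(x_v)=w_v^p$ with $\eta_v,w_v\in K_v$. Then \eqref{eq:local} gives $y_U(x_v)=\eta_v+w_v^d$.

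Choose $a\in V(K)_{\hor}$ close to $f(x_v)$ for $v\in S$. Then $\xi_U(a)=\eta^p$, where $\eta\in K$ is close to the $\eta_v$. Choose $w\in K$ close to the $w_v$. The point above $a$ with coordinates $(y_U,z_U)=(\eta+w^d,w^p)$ is rational, horizontal, and close to $x_v$ for $v\in S$.
\end{proof}

\begin{proposition}\label{prop:transversal}
Let $c\in C(K)$ be a transversal point at which every $\mathcal M_i$ is generated by global sections. If $x\in X(\AK)^{\Br(X)[p]}$ and $f(x)=c$, then $x\in X(K)$.
\end{proposition}

\begin{proof}
We show by induction on $i$ that the image $x^{(i)}\in X_i(\AK)^{\Br(X_i)[p]}$ of $x$ is rational. Suppose that $a=x^{(i-1)}$ is rational. Use the notation of Section \ref{sub:construction} for $X_i\to X_{i-1}$, so that $d=d_i$, $N=D_{i-1}/d$, $\xi=z_{i-1}$ and $z=z_i$. Since $d$ divides $d_j-1$ for $j<i$, formula \eqref{eq:pD} gives
\[
p(d-1)N\sim\frac{p(d-1)}{d}D_0+\sum_{j<i}\frac{(d-1)(d_j-1)}{d}\,\Sigma_j.
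\]
By Lemma \ref{lem:step}, the point $a$ is transversal and lies on none of the $\Sigma_j$. The hypothesis on $\mathcal M_i$ therefore gives a section $g$ of $\Oo_{X_{i-1}}(p(d-1)N)$ that does not vanish at $a$.

Consider the form $\omega=g\,\dd\xi/z$ on $X_i$. On a chart, $g_U=gu^{p(d-1)}$ is regular, and
\[
\omega=g_U\,\frac{\dd\xi_U}{z_U}=-d\cdot g_U\,z_U^{d-2}\,\dd z_U.
\]
The first expression is regular outside $\Sigma_i$, and the second is regular outside $T_i$. So $\omega\in H^0(X_i,\Omega^1_{X_i})$.

Take a chart containing $a$, and put $\tau=\xi_U(a)\in K\setminus K^p$. The points $x^{(i)}_v$ are transversal, so they avoid $\Sigma_i$, and
\[
(x_v^{(i)})^*\omega=g_U(a)\cdot z_U^{-1}(x^{(i)}_v)\cdot\dd\tau.
\]
Here $g_U(a)\,\dd\tau$ is a nonzero element of $\Omega^1_K$. By Theorem \ref{thm:valloni}, the values $z_U^{-1}(x_v^{(i)})$ all equal a single $\lambda\in K$. If $\lambda=0$, then $x^{(i)}$ is the point of $T_i$ above $a$. Otherwise
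\[
y_U(x_v^{(i)})^p=\lambda^{-d}+\tau\in K\cap K_v^p=K^p,
\]
so the coordinate $y_U(x_v^{(i)})$ also lies in $K$ and is independent of $v$.
\end{proof}

\subsection{Applications to weak approximation}

\begin{theorem}\label{thm:main}
Let $f\colon X\to C$ be a Mukai variety over $K$, for instance a Raynaud surface. Let $Z$ be the set of transversal points of $C(K)$ at which some $\mathcal M_i$ is not generated by global sections.
\begin{enumerate}
\item We have
\[
\overline{X(K)}=X(\AK)^{\etBr}=X(K)\cup f^{-1}\bigl(\overline{C(K)_{\hor}}\bigr).
\]
\item The set $Z$ is finite, and
\[
X(\AK)^{\Br(X)}\subseteq\overline{X(K)}\cup\bigcup_{c\in Z}X_c(\AK).
\]
\item Suppose that every $|\mathcal M_i|$ is nonempty, which is automatic for $d_i\geq3$. Suppose also that $C$ is isotrivial, or that no $|\mathcal M_i|$ has a base point of multiplicity at least $p$. Then $Z=\emptyset$ and $X(\AK)^{\Br(X)}=\overline{X(K)}$.
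\item If $Z=\emptyset$, and if $p$ is odd or $C$ is not geometrically hyperelliptic, then
\[
X(\AK)^{\Br(X)[p]}\setminus\phi(Y(\AK))=X(K)\setminus\phi(Y(K)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mathcal S(X)=X(K)\cup f^{-1}(\overline{C(K)_{\hor}})$. By Proposition \ref{prop:horizontal},
\[
\mathcal S(X)\subseteq\overline{X(K)}\subseteq X(\AK)^{\etBr}.
\]
If $x\in X(\AK)^{\Br(X)}$, then $f(x)\in C(\AK)^{\Br(C)}$. Propositions \ref{prop:curve} and \ref{prop:transversal} therefore give
\begin{equation}\label{eq:inclusion}
X(\AK)^{\Br(X)}\subseteq\mathcal S(X)\cup\bigcup_{c\in Z}X_c(\AK).
\end{equation}
The set $Z$ is finite by Lemma \ref{lem:splitting}, which proves (2). Part (3) follows from Lemma \ref{lem:base}, together with Riemann--Roch for the assertion on $d_i\geq3$.

For (1), let $x\in X(\AK)^{\etBr}$. Proposition \ref{prop:curve} shows that $C(K)\neq\emptyset$. We can thus embed $C$ in its Jacobian $J$ over $K$, and the cover $\widetilde C\to C$ of Proposition \ref{prop:cover} becomes a $J[\ell]$-torsor over $K$. There is a twist $C'$ of this torsor such that $x$ lifts to a point $x'$ of the Brauer--Manin set of $X'=X\times_CC'$.

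The curve $C'$ is geometrically connected and \'etale over $C$. The Tango structure pulls back to $C'$, and $X'$ is the associated Mukai variety of the same type. Its line bundles are the pullbacks of the $\mathcal M_i$. They are globally generated by Proposition \ref{prop:cover}, since this can be checked over $\overline K$. Applying \eqref{eq:inclusion} to $X'$ gives $x'\in\mathcal S(X')$. Horizontal points of $C'$ map to horizontal points of $C$, so $x\in\mathcal S(X)$. This proves (1).

For (4), let $x\in X(\AK)^{\Br(X)[p]}$ have a transversal component. By Proposition \ref{prop:transversal}, it suffices to show that $f(x)$ is rational. If $C$ is not geometrically hyperelliptic, then $\Oo_C(pD_0)\cong\omega_C$ is very ample and Theorem \ref{thm:criterion} applies.

In the hyperelliptic case we argue as in \cite[Section 3]{CV22}. The proof of Theorem \ref{thm:criterion} shows that all the $f(x_v)$ lie in the fibre of the canonical double cover over one $K$-point. It also gives a section $\omega$ of $\Oo_C(pD_0)\subset\Omega^1_C$ whose pullback by $f(x_v)$ is a nonzero $\eta\in\Omega^1_K$ independent of $v$. The fibre has length two and has points over all completions. By Chebotarev's theorem and $K\cap K_v^p=K^p$, it is supported on $K$-points $c$ and $\iota(c)$, where $\iota$ is the hyperelliptic involution. The uniqueness in Lemma \ref{lem:splitting} gives $\iota^*\omega=-\omega$. As $p$ is odd, $\omega$ can pull back to $\eta$ at only one of these points. Hence $f(x)$ is rational. The opposite inclusion in (4) follows from $K\cap K_v^p=K^p$.
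\end{proof}

\section{Raynaud surfaces with an unobstructed fibre}\label{sec:counter}

Theorem \ref{thm:main} does not say which points over $Z$ are orthogonal to $\Br(X)$, and we do not determine this in general. We now show that a whole transversal fibre can be orthogonal to it.

\subsection{An explicit Tango curve}
Fix $r\geq2$ prime to $p$ and $\tau\in K\setminus K^p$. Put
\[
e=pr-1,\qquad k=pr-r-1,\qquad Q=(\xi-\tau)^{p(p-1)},
\]
so that $pk+1=(p-1)e$. Consider the affine curve in the $(\xi,s)$-plane given by
\begin{equation}\label{eq:curve}
s^{pk+1}-\xi s=Q^{pr}.
\end{equation}
Its partial derivatives are $-s$ and $s^{pk}-\xi$. They vanish together only at the origin, which is not on the curve, so the curve is smooth. Up to sign, the equation is monic in $\xi$. Hence every geometric component meets the line $s=0$. This line meets the curve only at $c=(\tau,0)$, so the curve is geometrically integral. Let $C$ be its regular projective model.

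Give $\xi$ and $s$ the coprime weights $e$ and $p^2r$. The leading form of the equation is then
\[
s^{(p-1)e}-\xi^{(p-1)p^2r}=\prod_{\zeta\in\F_p^\times}\bigl(s^e-\zeta\,\xi^{p^2r}\bigr).
\]
Its factors are distinct. By the Newton polygon and Hensel's lemma, $C$ has $p-1$ points at infinity, all of them $K$-rational, and $\xi$ has a pole of order $e$ at each. In particular $C$ is smooth. Let $I$ be the sum of these points. The function $\xi$ is an \'etale coordinate at $c$, so
\[
\divi(\xi-\tau)=c+R-eI,
\]
where $R$ is effective of degree $pk$ and is supported where $s\ne 0$. Put $E=p(p-1)R-I$. This divisor has positive degree $(p-1)(p^2k-1)$.

\begin{lemma}\label{lem:example}
The pair $(rE,\xi)$ is a Tango structure on $C$, and $c$ is transversal. The curve, the divisor $E$ and the Tango structure descend to $K^p$.
\end{lemma}

\begin{proof}
By \eqref{eq:curve}, the affine points with $s^{pk}=\xi$ are exactly the points of $R$. We give a chart at each point of $C$.
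\begin{enumerate}
\item Outside $R$ and $I$, the function $\xi$ is an \'etale coordinate, and we take $\xi_U=\xi$.
\item At a point of $R$, the function $Q$ is an equation of $E$, and $s$ is an \'etale coordinate. We have $\xi=(s^k)^p+Q^{pr}\xi_U$ with $\xi_U=-1/s$.
\item At a point of $I$ with uniformiser $t$, the function $t^{-1}$ is an equation of $E$. We have $\xi=t^{-pr}\xi_U$, where $\xi_U$ has a zero of order $pr-e=1$.
\end{enumerate}
In each case $\xi_U$ is an \'etale coordinate, so we have a Tango structure. The point $c$ is of the first kind, and $\xi(c)=\tau\notin K^p$. Finally, $Q=(\xi^p-\tau^p)^{p-1}$, so the curve, $E$ and these charts can all be defined over $K^p$.
\end{proof}

\subsection{Rational equivalence on the fibre}
Let $d\geq2$ divide $r$. Let $X\to C$ be the Raynaud surface of index $d$ attached to this structure, so that $N=(r/d)E$. Its fibre $X_c$ has affine equation $z^d=y^p-\tau$.

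Above each point of $I$, take the $K$-point with $y_U=z_U=0$ in the third chart of Lemma \ref{lem:example}. Let $O$ be the sum of these $p-1$ points, and let $T_*R$ be the image of $R$ under the section $T$. Define a zero-cycle on $X$, of degree one, by
\[
\mathfrak z=eO-T_*R.
\]

\begin{proposition}\label{prop:equivalence}
For every place $v$, every point $a\in X_c(K_v)$ outside $T$ is rationally equivalent on $X_{K_v}$ to $\mathfrak z_{K_v}$.
\end{proposition}

\begin{proof}
Write $a=(y_0,z_0)$. We have $z_0\neq0$ because $\tau\notin K_v^p$. Let $C_a$ be the normalisation of $C_{K_v}$ in the extension
\[
w^d=y_0^p-\xi.
\]
Since $e$ is prime to $d$, this cover is totally ramified above each point of $I$, and $w$ has a pole of order $e$ there. It has no other poles. The assignment $(y,z)=(y_0,w)$ extends to a morphism $j\colon C_a\to X_{K_v}$ over $C_{K_v}$. We compute $j_*\divi(w-z_0)$.

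Above a point of $I$, both $y_U=t^ry_0$ and $z_U^d=y_U^p-\xi_U$ vanish. So the divisor of poles pushes forward to $eO$.

We have $\xi-\tau=z_0^d-w^d$, and the cover is \'etale above $\{\xi=\tau\}$ because $z_0\neq0$. The zero scheme of $w-z_0$ therefore maps isomorphically onto $\{\xi=\tau\}=c+R$. Its point above $c$ is sent to $a$. At its points above $R$, the function $z_U=w/Q^{pr/d}$ has a pole, so these points are sent into $T$. Altogether,
\[
j_*\divi(w-z_0)=a+(T_*R-eO)_{K_v}=a-\mathfrak z_{K_v}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:counter}
For the surface $X$ above, the pair $(X,\mathcal A)$ descends to $K^p$, and
\[
X_c(\AK)\subseteq X(\AK)^{\Br(X)}\setminus\phi(Y(\AK)),\qquad X_c(\AK)\cap\overline{X(K)}=X_c(K).
\]
In particular $X(\AK)^{\Br(X)}\setminus\overline{X(K)}$ is uncountable. For every admissible type there is a Mukai variety over $K$ with this last property.
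\end{theorem}

\begin{proof}
Descent follows from Lemma \ref{lem:example}. Let $\beta\in\Br(X)$. On a proper variety, the evaluation of Brauer classes on zero-cycles respects rational equivalence \cite[Section 6.4]{CTS21}, and it commutes with extension of the ground field. By Proposition \ref{prop:equivalence}, for every $a\in X_c(K_v)$ outside $T$, the class $\beta(a)$ is the image of $\beta(\mathfrak z)\in\Br(K)$ in $\Br(K_v)$. The same holds at the smooth point $T\cap X_c$, because evaluation is locally constant. Global reciprocity now shows that every point of $X_c(\AK)$ is orthogonal to $\beta$.

All these points are transversal at every place, by Lemma \ref{lem:step}. So they do not lift to $Y$. By Theorem \ref{thm:main}(1), those lying in $\overline{X(K)}$ are rational. The set $X_c(\AK)$ is uncountable, since $X_c$ has a smooth $K$-point, whereas $X_c(K)$ is countable.

Given an admissible type $(d_1,\dots,d_n)$, take $r=d_1\cdots d_n$ and $d=d_1$. The sections $T_2,\dots,T_n$ embed the surface $X=X_1$ in $X_n$ over $C$. By functoriality, $X_c(\AK)$ maps into the Brauer--Manin set of $X_n$. By Theorem \ref{thm:main}(1) again, only its rational points map into $\overline{X_n(K)}$.
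\end{proof}

\end{document}
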